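# Rank 3 bundles on $\mathbb P^3$: irreducibility for $c_2=4$, reducibility for large $c_2$, and singular instanton moduli

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$, and *stable* means slope-stable. For a rank 3 bundle with $c_1=0$ this means $H^0(E)=H^0(E^*)=0$. This is the condition used in [Co] and in the proofs of [ASSS].

Let $\mathcal B(n)$ be the moduli space of stable rank 3 bundles on $\mathbb P^3$ with Chern classes $(0,n,0)$. Let $\mathcal I_r(n)$ be the moduli space of stable rank $r$ instanton bundles of charge $n$, that is, stable bundles with $c_1=0$, $c_2=n$ and $H^\bullet(E(-2))=0$. Then $\mathcal I_3(n)$ is open in $\mathcal B(n)$.

**Known results.**

* Andrade, Santiago, Silva and Sobral [ASSS] show that $\mathcal B(2)=\mathcal I_3(2)$ is irreducible of dimension 16.
* Coandă [Co] shows that $\mathcal B(3)$ is smooth and irreducible of dimension 28. I know of no irreducibility theorem for $\mathcal B(n)$ with $n\ge4$.
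* The preprint [HT] asserts irreducibility and rationality for the open set of instantons that are trivial on a line and satisfy $H^1(\mathcal End\,E(-2))=0$. We do not use it.
* Jardim and Verbitsky [JV] state that the moduli space of framed instanton bundles is smooth of dimension $4rn$ for all $r$ and $n$.

**New results.**

**Theorem A.** $\mathcal B(4)$ is irreducible, generically smooth and rational, of dimension 40. Its general point is an instanton with $H^0(E(1))=0$.

**Theorem B.** $\mathcal B(n)$ is reducible for $n=7$ and for every $n\geq 9$.

So the irreducibility question of [ASSS] is now decided for all $n$ except $5,6,8$. The instanton locus itself also behaves badly.

**Theorem C.** For every $n\ge 11$, the space $\mathcal I_3(n)$ is singular, even with its reduced structure, at a bundle that is trivial on a general line.

**Theorem D.** For every $r\ge4$ there is a constant $c_r$ with $\dim\mathcal I_r(n)\ge n^2-c_rn$ for $n\gg0$. Hence $\mathcal I_r(n)$ is reducible for $n\gg0$. For $r=3$ the same holds for stable reflexive instanton sheaves.

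Over the stable locus, framings form a $PGL_r$-bundle. Theorem C therefore shows that **the smoothness statement of [JV] is false in rank 3**. Example 5.1 exhibits the underlying obstruction in a few lines. We make no claim about rank 2, and we do not decide whether $\mathcal I_3(n)$ is irreducible for $n\ge5$.

## 2. Preliminaries

Put $V=H^0(\mathcal O(1))$ and $S=\operatorname{Sym}V$. The letter $N$ denotes a null correlation bundle. At a stable bundle $E$, each component of the moduli space has dimension at least $\operatorname{ext}^1(E,E)-\operatorname{ext}^2(E,E)$. On $\mathcal B(n)$ this number is $12n-8$.

**Linear complexes.** A linear complex is a complex
$$X=[X^{-1}\otimes\mathcal O(-1)\to X^0\otimes\mathcal O\to X^1\otimes\mathcal O(1)].$$
The collection $\mathcal O(-1),\mathcal O,\mathcal O(1)$ is strong exceptional. So $\operatorname{Ext}^\bullet(X,Y)$ is computed by the complex $\operatorname{Hom}^\bullet(X,Y)$ of sheaf maps, which lives in degrees $0,1,2$. In particular, an extension of linear complexes in the derived category is a block triangular linear complex. Also $H^1(X(-1))=X^1$. Instanton bundles are the linear complexes of dimensions $(n,2n+r,n)$ that are quasi-isomorphic to bundles [J].

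For a line $L$, the Koszul complex $D_L\simeq\mathcal O_L(1)[-1]$ is linear and self-dual. With derived restrictions, this gives
$$\operatorname{Ext}^p(X,D_L)=H^{p-1}(X^\vee|_L(1)),\qquad \operatorname{Ext}^p(D_L,X)=H^{p-1}(X|_L(1)).\tag{1}$$

**Elementary transformations.** Let $\mathcal L$ be a line bundle on a smooth surface $Z$ of degree $d$, and let $U$ be a bundle on $\mathbb P^3$. Then
$$\operatorname{Ext}^1(\mathcal L,U)=\operatorname{Hom}(\mathcal L(-d),U|_Z).\tag{2}$$
A nowhere vanishing map gives a locally free extension. Its dual is the kernel of the transposed map $U^*\to\mathcal L^{-1}(d)$.

**Real instantons.** Irreducible $SU(r)$ instantons of charge $n$ on $S^4$ exist for $n\ge r/2$ [AHS]. Their twistor transforms $E$ are trivial on the real lines. They are irreducible Hermite–Einstein bundles, hence stable. The vanishing theorem [At, Ch. VI], applied to the connection and to its adjoint, shows that $E(-2)$ and $\mathcal End\,E(-2)$ are acyclic. Hence $H^2(\mathcal End\,E)=0$, and $\mathcal I_r(n)$ has a component of dimension $4rn-r^2+1$.

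## 3. Proof of Theorem A

We use two results, both recalled in [Co, Introduction and §1].

* A bundle $E\in\mathcal B(4)$ has a spectrum $k_1\le\dots\le k_4$, without gaps and with sum 0. It satisfies $h^1(E(l))=\sum h^0(\mathcal O_{\mathbb P^1}(k_i+l+1))$ for $l\le-1$, and $h^2(E(l))=\sum h^1(\mathcal O_{\mathbb P^1}(k_i+l+1))$ for $l\ge-3$. So either $E$ is an instanton or its spectrum is $(-1,0,0,1)$.
* The restriction of $E\in\mathcal B(4)$ to a general plane is stable unless $E\cong S^2N$ [EHV]. These exceptions form a family of dimension 5.

Every component of $\mathcal B(4)$ has dimension at least 40. We show that the complement of one irreducible open set has dimension at most 39.

### 3.1. Instantons

Let $E\in\mathcal I_3(4)$ have monad $\mathcal O(-1)^4\to W\otimes\mathcal O\to C\otimes\mathcal O(1)$, where $\dim C=4$. Since $H^0(E)=0$, we have $W\subset C\otimes V$. Let $V$ act on tensors by contraction, and put
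$$T=W^\perp\subset C^*\otimes V^*,\qquad T'=\{\varphi\in C^*\otimes S^2V^*: V\varphi\subset T\}.$$
Then $T=H^1(E)^*$ has dimension 5, and $T'=H^1(E(1))^*$. Put $h=\dim T'$.

If $E\not\cong S^2N$, then $T$ has two properties:

* $(*)$ No nonzero element of $T$ is killed by a 3-dimensional subspace of $V$. This expresses surjectivity of the right-hand map of the monad.
* $(**)$ Some $x\in V$ maps $T$ onto $C^*$. This is dual to $H^0(E|_{x=0})=0$.

Let $\Sigma_h\subset \operatorname{Gr}(5,16)$ be the set of all $T$ satisfying $(*)$ and $(**)$ with $\dim T'=h$.

The left-hand map of the monad is given by a 4-dimensional subspace of $\ker(W\otimes V\to C\otimes S^2V)$. This kernel has dimension $4+h$. Since $E$ is simple, $PGL(C)$ acts freely on these data. So the corresponding bundles form a family of dimension at most
$$\dim\Sigma_h+4h-15.\tag{3}$$

For $\varphi\in T'$ put $\operatorname{rk}\varphi=\dim V\varphi$. The annihilator of $\varphi$ in $V$ kills $V\varphi$, so $(*)$ gives $\operatorname{rk}\varphi\ge2$ for $\varphi\ne0$.

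**Lemma 3.1.** $\Sigma_h$ is empty for $h\ge5$.

*Proof.* Take $x$ as in $(**)$, and let $\mathbb C\lambda\subset T$ be its kernel. If $x\varphi=0$, then $V\varphi\subset\mathbb C\lambda$, so $\varphi=0$. Thus $x:T'\to T$ is injective and $h\le5$.

Suppose $h=5$, and define $Y_v=v\circ x^{-1}\in\operatorname{End}T$ for $v\in V$. Then $xY_v\tau=v\tau$ for $\tau\in T$. So all commutators $[Y_v,Y_w]$ have image in $\mathbb C\lambda$, and a common eigenvector of the $Y_v$ would violate $(*)$. We find such an eigenvector.

Let $Y_1,Y_2,Y_3$ correspond to a basis of $V$ modulo $x$, and write $[Y_i,Y_j]\tau=u_{ij}(\tau)\lambda$. The Jacobi identity gives
$$u_{23}(\tau)Y_1\lambda+u_{31}(\tau)Y_2\lambda+u_{12}(\tau)Y_3\lambda\equiv0\pmod\lambda .$$

Suppose the $Y_i\lambda$ span at least two dimensions modulo $\lambda$. After a change of basis, $u_{23}=u_{31}=0$, so $Y_3$ commutes with $Y_1$ and $Y_2$. Two matrices whose commutator has rank at most one have a common eigenvector [La]. Apply this to $Y_1,Y_2$ on an eigenspace of $Y_3$.

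Otherwise, after changing basis and subtracting scalars, $Y_1\lambda=Y_2\lambda=0$. For $i=1,2$ we have $u_{i3}(Y_3^k\lambda)=\operatorname{tr}([Y_i,Y_3]Y_3^k)=0$. By induction $Y_iY_3^k\lambda=0$ for all $k$. Now take an eigenvector of $Y_3$ in the span of the $Y_3^k\lambda$. ∎

**Lemma 3.2.** The dimensions of $\Sigma_1,\Sigma_2,\Sigma_3,\Sigma_4$ are at most $50,43,40,38$ respectively.

*Proof.* The points $[\varphi]\in\mathbb P(C^*\otimes S^2V^*)$ of rank $b=2,3,4$ form families of dimensions $15,26,39$. Choosing $T\supset V\varphi$ adds $11(5-b)$. This gives $\dim\Sigma_1\le50$.

For $h\ge2$ we count pairs $(T,\Phi)$ with $\Phi\subset T'$ of dimension 2. Put
$$b=\dim V\Phi,\qquad R=\ker(\Phi\otimes V\to T),\qquad P=(\Phi\otimes S)/SR,\qquad e=\dim P_2 .$$
Then $e=4b-12+\sigma$, where $\sigma$ is the dimension of the space of linear syzygies $\ker(R\otimes V\to\Phi\otimes S^2V)$. The inclusion $\Phi\subset C^*\otimes S^2V^*$ amounts to a linear map $P_2\to C^*$. So if $R$ varies in a $\delta$-dimensional subset of $\operatorname{Gr}(8-b,\mathbb C^2\otimes V)$, the pairs have dimension at most
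$$\Delta=\delta-4+4e+11(5-b)=\delta+5b+3+4\sigma .$$

If some $\varphi\in\Phi$ has rank 2, the cyclic modules $S\varphi\subset P$ and $P/S\varphi$ give
$$e\le3+\tbinom{b-1}{2}.\tag{4}$$

A nonzero linear syzygy is an element $\omega\in\Phi\otimes\Lambda^2V$ all of whose contractions lie in $R$. Since $R$ contains no $\varphi\otimes V$, there are three types.

* (a) $\omega=\varphi\otimes x\wedge y$. Then $\varphi$ has rank 2.
* (b) $\omega=\varphi_1\otimes x\wedge y+\varphi_2\otimes x\wedge z$, with $\varphi_1,\varphi_2$ independent and $x,y,z$ independent. Then $R$ contains $\Phi\otimes x$ and $\varphi_1\otimes y+\varphi_2\otimes z$.
* (c) The contractions of $\omega$ span a 4-dimensional space.

*Case $b\le3$.* First suppose that all nonzero elements of $\Phi$ have rank 2. For a basis $\varphi_1,\varphi_2$ we have $V\varphi_1\cap V\varphi_2\ne0$. By $(*)$, the two elements then have the same annihilator $V_0$. If $b=2$, the pencil of maps $V/V_0\to V\Phi$ has a singular member, which is impossible. So $b=3$ and $R\supset\Phi\otimes V_0$. Thus $\delta\le7$, $e\le4$ and $\Delta\le41$.

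Otherwise $b=3$ and some $\varphi_1$ has rank 3, with annihilator $\mathbb Cx$. Then $x$ kills $V\Phi=V\varphi_1$, so $x\Phi=0$ and $\delta\le12$. Write $v\varphi_2=J(v)\varphi_1$ with $J\in\operatorname{End}(V/x)$. Every $J-t$ has rank at least 2, so $J$ is cyclic. As $P_2$ is a quotient of $(V/x)\otimes_{\mathbb C[J]}(V/x)$, we get $e\le3$ and $\Delta\le42$.

*Case $b=4$.* If $\sigma=0$, then $\Delta\le39$. Assume $\sigma\ge1$.

A syzygy of type (b) forces $\delta\le11$. A general $\omega$ of type (c) is $\varphi_1\otimes x\wedge y+\varphi_2\otimes z\wedge w$. So a syzygy of type (c) puts $R$ in the closure of the 10-dimensional family $\varphi_1\otimes V_1\oplus\varphi_2\otimes V_2$, with $\dim V_i=2$. In particular $\Phi$ then has an element of rank 2.

If $\Phi$ has no element of rank 2, all syzygies have type (b), with the same $x$. They are then of the form $x\wedge\rho$ with $\rho\in R/(\Phi\otimes x)$. So $\sigma\le2$ and $\Delta\le42$.

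If $\Phi$ has an element of rank 2, then $\delta\le13$, and $\sigma\le2$ by (4). For $\sigma=1$ we get $\Delta\le40$. For $\sigma=2$, there is either a syzygy of type (b) or (c), or two independent syzygies of type (a). In the last case $R$ lies in the 10-dimensional family above. So $\delta\le11$ and $\Delta\le42$.

*Case $b=5$.* Now $R$ is a $2\times3$ matrix of linear forms with linearly independent columns. Its generic rank is 2, since otherwise $R\subset\varphi\otimes V$ for some $\varphi$. Its kernel sheaf is therefore $\mathcal O(-d)$ with $d\ge1$, so $\sigma\le1$. If $\sigma=1$, then $\delta\le10$ for type (a) and $\delta\le8$ for type (b). Hence $\Delta\le42$.

If $\sigma=0$, the pairs lie in an irreducible family of dimension at most 43. It is parametrized by $R$ together with a map $P_2\to C^*$ for which $P_1\to C^*\otimes V^*$ is injective. We show that this family has a member with $h=2$.

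Let $\Phi,V,P_1,P_2$ be the polynomials in $z$ of degrees at most $1,3,4,7$. Let $P_2\to\mathbb C^4$ extract the coefficients of $z^2,\dots,z^5$. A homogeneous element of $T'\subset\operatorname{Hom}(V,P_1)$ has the form $z^i\mapsto c_iz^{w+i}$, subject to
$$c_i=0\ \text{ unless }0\le w+i\le4,\qquad c_i=c_j\ \text{ if }2\le w+i+j\le5 .$$
There is one solution up to scalar for each of $w=0,1$, and none for other $w$. So $h=2$. By semicontinuity, the pairs in this family with $h\ge3$ have dimension at most 42.

In total, the pairs have dimension at most 43 for $h=2$ and at most 42 for $h\geq3$. Subtracting $\dim\operatorname{Gr}(2,h)=2(h-2)$ proves the lemma. ∎

By (3) and the two lemmas, the instantons with $H^1(E(1))\ne0$ form a family of dimension at most 39.

### 3.2. The spectrum $(-1,0,0,1)$

Here $h^1(E(-2))=h^1(E^*(-2))=1$. The two generators exhibit $E$ as the cohomology of a monad
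$$\mathcal O(-2)\xrightarrow{\alpha}G\xrightarrow{\beta}\mathcal O(2),$$
where $G$ is a bundle with $\operatorname{ch}G=5$ and $G(-2)$ acyclic. (This device is used in rank 2 in [AJTT].)

Put $\varepsilon=h^0(G(-1))$ and $\varepsilon'=h^0(G^*(-1))$. The space $H^0(G(-1))$ consists of the linear forms killing $H^1(E(-2))$. Two independent such forms would give a section of $E$, by the Koszul complex. So $\varepsilon,\varepsilon'\le1$. Also $H^{\ge2}(G(-1))=0$, so $h^1(G(-1))=\varepsilon$. The same holds for $G^*$ and $\varepsilon'$.

By Beilinson's theorem, $G$ is represented by a complex of sums of $\mathcal O(-1),\mathcal O,\mathcal O(1)$ with no nonzero constant entries. In it, $\mathcal O(1)$ occurs $h^i(G(-1))$ times in degree $i$, and $\mathcal O(-1)$ occurs $h^i(G^*(-1))$ times in degree $-i$. Since $\mathcal O(-1)$ cannot surject onto $\mathcal O$, exactness excludes summands $\mathcal O$ in positive degrees. Dually, it excludes them in negative degrees. So $G$ is the cohomology of
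$$\mathcal O(-1)^{\varepsilon'}\to\mathcal O(-1)^{\varepsilon'}\oplus\mathcal O^5\oplus\mathcal O(1)^{\varepsilon}\to\mathcal O(1)^{\varepsilon}.$$

When $\varepsilon=\varepsilon'=1$, the maps are $(0,l',q')^t$ and $(q,l,0)$. Here $q,q'$ are quadrics. The 5-tuples $l,l'$ of linear forms have rank at least 3, and $\omega=\sum l_i\otimes l'_i$ is skew.

Up to replacing $E$ by $E^*$, there are five types. In the table, $\mu$ is the dimension of the family of bundles $G$ minus $\dim\operatorname{Aut}G$, taken over strata where the latter is constant. Further, $j=\dim(S/I)_4$, where $I\subset S$ is the ideal $\beta(H^0_*(G))$.

| type | $G$ | $\mu\le$ | $j\le$ |
|---|---|---|---|
| 0 | $\mathcal O^5$ | $-25$ | 0 |
| 1 | $\mathcal O(1)\oplus\mathcal O\oplus\Omega(1)$ | $-26$ | 1 |
| 2 | $\omega$ nondegenerate, so $G=\mathcal O(1)\oplus\mathcal O\oplus N\oplus\mathcal O(-1)$ | $-27$ | 2 |
| 3 | $\omega$ degenerate, $\operatorname{rk}l=4$ | $-28$ | 3 |
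| 4 | $\operatorname{rk}l=\operatorname{rk}l'=3$ | $-29$ | 4 |

*The bounds on $\mu$.* In types 0 and 1, $\operatorname{Aut}G$ has dimension 25 and 26. In types 2, 3, 4, the pairs $(l,l')$ depend on at most $20+10$, $20+9$ and $18+10$ parameters. For the last count, $l'$ lies in an 11-dimensional vector space whose general member has rank 4. The quadrics add 20 parameters. The group acting on the three terms has dimension 79, and the homotopies have dimension 2. So $\mu$ is at most $50-77$, $49-77$ and $48-77$.

*The bounds on $j$.* The map $H^0(G)\to S^2V$ is injective because $H^0(E)=0$.

In type 0, $I$ contains five independent quadrics without common zeros. Four general ones give a Gorenstein quotient with socle in degree 4, and the fifth kills this socle. So $j=0$.

In the other types, $h^1(G)=4-\operatorname{rk}l$ and $h^0(G)=9-\operatorname{rk}l$. So $I$ contains a linear form $x$ and a quadric $q_0$ not divisible by $x$.

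In types 1 and 2, write $G=\mathcal O(1)\oplus\mathcal O\oplus G_0$, and let $\Gamma$ be the conic $x=q_0=0$. The Koszul complex of $\Gamma$ shows that $H^0(G_0(2))\to H^0(G_0(2)|_\Gamma)$ is onto. It also shows that $h^0(G_0|_\Gamma)$ is at most 1 in type 1 and at most 2 in type 2. The bundle $K=\ker(G_0|_\Gamma\to\mathcal O_\Gamma(2))$ has rank 2 and determinant $\mathcal O_\Gamma(-3)$, and $\omega_\Gamma=\mathcal O_\Gamma(-1)$. Hence
$$j\le h^1(K(2))=h^0(K)\le h^0(G_0|_\Gamma).$$

In type 3, $G$ is 1-regular, so $I_3$ has no base points. Then $I$ contains a complete intersection of degrees $(1,2,3,3)$, whose Hilbert function is $1,3,5,5,3,1$. So $j\le3$.

In type 4, $I$ contains two quadrics that are independent modulo $x$. If they are coprime modulo $x$, then $j\le4$. Otherwise they and $x$ vanish on a line and generate a subspace of codimension 6 in $S_4$. Since $G$ is 2-regular, $I_4$ has no base point on that line. So $j\le6-2$.

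Finally, $h^0(G(2))=h^0(G^*(2))=50$. Given $\beta$, the map $\alpha$ lies in a vector space of dimension $15+j$. The group $\operatorname{Aut}G\times(\mathbb C^*)^2$ acts with only the scalars as stabilizers. So the bundles $E$ of each type form a family of dimension at most $\mu+64+j\le39$.

### 3.3. Conclusion

$\mathcal B(4)$ is nonempty by §2. By §§3.1–3.2, the instantons with $H^1(E(1))=0$ are dense in it.

For such a bundle $H^0(E(1))=0$, since $\chi(E(1))=0$. Also $\operatorname{Ext}^2(E,E)=0$, since the monad makes this group a quotient of $H^1(E(1))^4$.

These bundles correspond bijectively to the $PGL(C)$-orbits in an open subset of $\operatorname{Gr}(5,16)$. So $\mathcal B(4)$ is irreducible of dimension 40. It is birational to the moduli space of representations $C\otimes V\to T^*$ of the 4-arrow Kronecker quiver, with dimension vector $(4,5)$. The general such representation has only scalar automorphisms, so $(4,5)$ is a Schur root. Moduli spaces of indivisible Schur roots are rational [Sch]. ∎

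## 4. Proof of Theorem B

We use a rank 3 analogue of Ein's bundles [Ein]. Write $n=2k+1+m$ with $k\ge3$ and $m\in\{0,1\}$. Let $G=\mathcal O^3$ if $m=0$, and $G=\mathcal O\oplus N$ if $m=1$.

Take general planes $H,H'$, and put $\Lambda=H\cap H'$. Take a general surjection $f:G\to\mathcal O_H(k+1)$. It varies in a vector space of dimension $a=3\binom{k+3}2-m$. The bundle $U=\ker f$ satisfies
$$0\to G|_{H'}(-1)\to U|_{H'}\to\ker\big(\mathcal O_\Lambda^3\to\mathcal O_\Lambda(k+1)\big)\to0 .$$
So $U|_{H'}(k+1)$ is globally generated, with $a-(2k+3)$ independent sections. A general section $g$ vanishes nowhere, and by (2) it defines a bundle
$$0\to U\to E\to\mathcal O_{H'}(-k)\to0$$
with Chern classes $(0,n,0)$.

The sections of $E$ are the sections of $G$ killed by $f$. The sections of $E^*$ are the sections of $G^*$ that kill $g$. Both spaces vanish for general $f,g$, so $E$ is stable.

For any plane $H''$, a map $E\to\mathcal O_{H''}(-k)$ vanishes on $G(-1)\subset U$, because $G(1)$ is globally generated. So a nonzero such map has $H''\in\{H,H'\}$, and for $H''=H'$ its kernel is $U$. Thus $E$ determines $(H',U)$ up to finitely many choices. Similarly $U$ determines $H$ and $G$, through $0\to G^*\to U^*\to\mathcal O_H(-k)\to0$.

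The number of moduli of $G$ minus $\dim(\operatorname{Aut}G/\mathbb C^*)$ is $12m-8$. So our family has dimension at least
$$(12m-8)+6+(a-1)+(a-2k-4)=3k^2+13k+11+10m .$$
This exceeds $12n-8$ by $3k^2-11k+7-2m$, which is positive for $n=7$ and for $n\ge9$. By §2, $\mathcal B(n)$ also has a component of dimension $12n-8$. ∎

## 5. Proof of Theorem C

Fix a smooth quadric $Q=\mathbb P^1\times\mathbb P^1$, and put
$$A=\mathcal O_Q(1,-3),\qquad A'=\mathcal O_Q(-3,1).$$
Their product on $Q$ is $\omega_Q$.

**Example 5.1.** By (2), two sections of $\mathcal O_Q(0,4)$ without common zeros give a bundle $0\to\mathcal O(-1)^2\to F\to A\to0$. This is a classical special 't Hooft instanton of charge 3. Define $F'$ in the same way from $A'$. Then
$$H^1(F(-1))=H^1(\mathcal O_Q(0,-4)),\qquad H^1(F'(1))=H^1(\mathcal O_Q(-2,2)).$$
These 3-dimensional spaces are Serre dual on $Q$, and their pairing factors through $H^2(F\otimes F')\to H^2(\omega_Q)$. So $H^2(F\otimes F')\neq0$. Thus the instanton $F\oplus F'$, which is trivial on a general line, has nonzero $\operatorname{Ext}^2$.

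We now realize this obstruction on stable rank 3 bundles.

The sheaf $\mathcal O_Q(1,0)$ has a resolution $\mathcal O(-1)^2\to\mathcal O^2$. Moreover $\mathcal O_Q(1,-p-1)$ is an extension of $\mathcal O_Q(1,-p)$ by some $D_L$. So we may regard $A$, $A'$ and $B=A'^\vee\simeq\mathcal O_Q(5,1)[-1]$ as linear complexes. The dimensions of $A$ are $(5,8,3)$, and those of $B$ are $(3,8,5)$.

**Definition.** A bundle $E\in\mathcal I_3(n)$ is *marked* if it is trivial on some line and its linear complex has subcomplexes $B\subset U\subset E$ with
$$E/U=A,\qquad \operatorname{Ext}^2(E/B,U)=0 .$$

A marking gives maps $u:E\to A$ and $u':E^*\to A'$. They are nonzero, being surjective on $H^1(\,\cdot\,(-1))$. Put $U'=(E/B)^\vee$. This is a subcomplex of $E^\vee$ with quotient $A'$, and $H^2(U\otimes U')=0$.

We show that marked bundles are singular points (§5.1), that one exists for $n=11$ (§5.2), and that the charge can be raised by one (§5.3).

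### 5.1. Marked bundles are singular points

There is an exact sequence of complexes
$$0\to U\otimes U'\to E\otimes E^\vee\to(A\otimes E^\vee)\oplus(E\otimes A')\to A\otimes^{\mathbf L} A'\to0 .$$
The last term has cohomology sheaves $\omega_Q$ in degree 0 and $\mathcal O_Q(-4,-4)$ in degree $-1$. So its $H^1$ has dimension 9.

The bundles $A\otimes E^*$ and $E\otimes A'$ are Serre dual on $Q$, with Euler characteristic $-2n-12$. Let $p$ be the common dimension of their $H^1$. Since $H^2(U\otimes U')=0$, the sequence gives two conclusions.

1. The image of $\rho:\operatorname{Ext}^1(E,E)\to H^1(A\otimes E^*)\oplus H^1(E\otimes A')$ has dimension at least $2p-9$.
2. $\operatorname{ext}^2(E,E)\le9+h^0(E\otimes A')+h^2(E\otimes A')=p-2n-3$.

For $\xi\in\operatorname{Ext}^1(E,E)$, the map $u\otimes u'$ sends the Yoneda square $\xi^2$ to an element of $H^2(\omega_Q)$. Up to sign, this is the Serre pairing of the two components of $\rho(\xi)$. That pairing is a nondegenerate quadratic form on a space of dimension $2p$, so its isotropic subspaces have dimension at most $p$. By (1.), a linear subspace of $\operatorname{Ext}^1(E,E)$ on which $\xi^2=0$ has codimension at least $p-9$.

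Suppose the reduced moduli space were smooth at $E$. Each of its tangent vectors would be tangent to an arc, so would satisfy $\xi^2=0$. But its tangent space has codimension at most $\operatorname{ext}^2(E,E)$ in $\operatorname{Ext}^1(E,E)$. By (2.), this is less than $p-9$ for $n\geq 11$, a contradiction.

### 5.2. A marked bundle of charge 11

Put $L_1=\mathcal O_Q(-1,-5)$, $L_2=\mathcal O_Q(-4,4)$ and $L_3=\mathcal O_Q(5,1)$. By a *flag* on a bundle $G$ on $Q$ we mean a filtration $G_1\subset G_2\subset G$ with quotients $L_1,L_2,L_3$. Such a bundle has $c_1=0$ and $c_2=6$. Let $\mathfrak b\subset\mathcal End\,G$ be the subsheaf preserving the flag.

**Lemma 5.2.** There is a flagged bundle $G$ with $H^1(\mathcal End\,G/\mathfrak b)=0$ and $H^0(\mathcal End\,G(-2,-1))=0$.

*Proof.* Use affine coordinates $x,y$ on the two factors. The space $H^1(\mathcal O_{\mathbb P^1}(-d))$ has Čech basis $x^{-1},\dots,x^{1-d}$, and all other monomials are zero in it. Define
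$$\eta=x^{-2}+tx^{-3}+y^3(tx^{-6}+x^{-7})\in H^1(\mathcal O_Q(-9,3))=\operatorname{Ext}^1_Q(L_3,L_2),$$
$$\eta'=y^{-7}+x^3y^{-2}\in H^1(\mathcal O_Q(3,-9))=\operatorname{Ext}^1_Q(L_2,L_1).$$
No monomial of $\eta\eta'$ has both exponents in $[-5,-1]$. So $\eta\eta'=0$ in $H^2(\mathcal O_Q(-6,-6))$, and a flagged bundle $G$ with these extension classes exists.

The group $H^1(\mathcal End\,G/\mathfrak b)$ is the cokernel of
$$(\eta,\pm\eta'):H^0(\mathcal O_Q(6,6))\to H^1(\mathcal O_Q(-3,9))\oplus H^1(\mathcal O_Q(9,-3)),$$
a map from dimension 49 to dimension 40. For $t=0$, a polynomial $\sum p_{ab}x^ay^b$ lies in the kernel exactly when
$$p_{e,k}+p_{5+e,k-3}=0,\qquad p_{k,5+e}+p_{k-3,e}=0\qquad(e=0,1;\ 0\le k\le9).$$
Here $p_{ab}=0$ unless $0\le a,b\le6$. The equations with $k\le2$ or $k\ge7$ have a single term. In particular they kill all corner coefficients, those with $a,b\in\{0,1,5,6\}$. Each remaining equation involves one corner coefficient. So the kernel is spanned by the nine monomials with $2\le a,b\le4$. The map is therefore onto for $t=0$, and hence for general $t$.

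The only graded piece of $\mathcal End\,G(-2,-1)$ with sections is $\mathcal O_Q(4,5)$. So it suffices to show that $\eta:H^0(\mathcal O_Q(4,5))\to H^1(\mathcal O_Q(-5,8))$ is injective. An element $\sum_{k=0}^4p_k(y)x^k$ of its kernel satisfies
$$p_1=p_3=-tp_2,\qquad p_0+tp_1+ty^3p_4=0,\qquad tp_0+ty^3p_3+y^3p_4=0 .$$
Hence
$$(1-t^2)y^3p_4=t^2(y^3-t)p_2,\qquad (1-t^2)p_0=t^2(1-ty^3)p_2 .$$
Let $t\ne0,\pm1$. The first equation gives $y^3\mid p_2$. Since $\deg p_0\le5$, the second then gives $p_2=0$. So all $p_k$ vanish. ∎

**Extending from $Q$.** By Serre duality, the second vanishing says $\operatorname{Ext}^2(G,G(0,-1))=0$. That is, $G$ is *prioritary*. Prioritary sheaves with fixed rank and Chern classes on a ruled surface form a smooth irreducible stack [W, Prop. 2]. The obstructions to deforming a flag along with its bundle lie in $H^1(\mathcal End\,G/\mathfrak b)$. So the bundles admitting a flag with $H^1(\mathcal End\,G/\mathfrak b)=0$ form a dense open substack.

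Take a real instanton in $\mathcal I_3(3)$, moved so that it is trivial on a line $y=\text{const}$ of $Q$. Its restriction to $Q$ is then prioritary. The restriction map is smooth at this bundle, because $H^2(\mathcal End(-2))=H^2(\mathcal End)=0$.

Hence some nearby $F\in\mathcal I_3(3)$ is trivial on a line, satisfies $H^2(\mathcal End\,F(-2))=0$, and has a flag on $G=F|_Q$ with
$$H^1(\mathcal End\,G/\mathfrak b)=H^2(\mathcal End\,G)=0.$$
In particular $H^2(\mathfrak b)=0$.

**Construction of $E$.** The bundle $U=\ker(F\to L_3)$ is an extension of $F$ by $B=L_3[-1]$. It satisfies
$$0\to\mathcal O_Q(3,-1)\to U|_Q\to G_2\to0 .$$
As $H^1(\mathcal O_Q(4,4))=0$, the inclusion $L_1\subset G_2$ lifts to a nowhere vanishing map $g:L_1=A(-2)\to U|_Q$. By (2), it defines a bundle
$$0\to U\to E\to A\to0.$$
This is a linear complex of dimensions $(11,25,11)$, with subcomplexes $B\subset U\subset E$. The quotient $E/B$ is the extension of $A$ by $F$ defined by $L_1\subset G$. So $U'=\ker(F^*\to L_1^{-1})$.

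*Stability.* None of $U,A,U',A'$ has a nonzero section, so $E$ is stable.

*The vanishing.* Put $\mathfrak p=U\otimes U'+\mathcal End\,F(-2)\subset\mathcal End\,F$. Let $q$ be a local equation of $Q$. In a frame adapted to the flag, $U=\langle e_1,e_2,qe_3\rangle$ and $U'=\langle qe_1^*,e_2^*,e_3^*\rangle$. Hence
$$\mathfrak p/(U\otimes U')=\mathcal O_Q(4,4),\qquad \mathfrak p/\mathcal End\,F(-2)=\ker(\mathfrak b\twoheadrightarrow\mathcal O_Q^2),$$
where the last map takes the first and third diagonal entries. The second equality gives $H^2(\mathfrak p)=0$. The first then gives $H^2(U\otimes U')=0$.

*Triviality on a line.* Take a line $L$, transverse to $Q$, on which $F$ is trivial. Both $E|_L$ and $F|_L$ are elementary transformations of $U|_L$ at the two points of $L\cap Q$. They are taken along the fibres of $g(L_1)$ and of $\mathcal O_Q(3,-1)$ respectively. Replace $g$ by $g+cs$, where $s\in H^0(\mathcal O_Q(4,4))$ is nonzero at both points. As $c\to\infty$, the first pair of fibres tends to the second. So $E|_L$ is trivial for general $c$, and $E$ is marked.

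### 5.3. Raising the charge

We make an elementary transformation along a line and deform it to a bundle, as is done in rank 2 in [JMT]. The new point is to preserve the marking.

Let $E$ be marked, and let $L$ be a general line. It meets $Q$ in two points $p_1,p_2$. Near $L$, the complexes $U$ and $U'$ are the bundles $\ker u$ and $\ker u'$. Trivialize $E|_L$. Let $P_k\subset\mathbb C^3$ be the plane $\ker u(p_k)$, and let $\ell_k\subset\mathbb C^3$ be the image of the transpose of $u'(p_k)$. Then $\ell_k\subset P_k$, because $H^0(\omega_Q)=0$.

We claim $\ell_1\ne\ell_2$. Otherwise the sheaf $K=\ker u'$ restricts to $\mathcal O^2\oplus\mathcal O(-2)$ on a general line. By the Grauert–Mülich theorem [HL, Thm. 3.1.2], $K$ is then not semistable. Since $E^*$ is stable, $K$ has a saturated rank 2 subsheaf with $c_1=-1$. This gives a surjection $\mathcal O_L^2\oplus\mathcal O_L(-2)\to\mathcal O_L(-1)$, which is impossible.

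Choose coordinates $(s_1:s_2)$ on $L$ with $p_1=(1:0)$ and $p_2=(0:1)$. Let $i_k$ be a general functional vanishing on $\ell_k$, and put $D=D_L$. Then
$$i=s_1i_1+s_2i_2\in H^0(U'|_L(1))=\operatorname{Ext}^1(E/B,D).$$
As $i_1,i_2$ are independent, $i$ gives a surjection $E\to\mathcal O_L(1)$.

We also have $\operatorname{Ext}^1(D,U)=\{s_1j_1+s_2j_2:j_k\in P_k\}$. Composition with $i$ is the map to $\operatorname{Ext}^2(D,D)=H^0(\mathcal O_L(2))$ given by
$$(j_1,j_2)\mapsto s_1^2\,i_1(j_1)+s_1s_2\,\big(i_1(j_2)+i_2(j_1)\big)+s_2^2\,i_2(j_2).\tag{5}$$
Its kernel is spanned by one element $j$, with $0\ne j_k\in\ell_k$. So (5) is onto, and $j$ vanishes nowhere as a section of $E|_L(1)$.

Let $E_0=D\oplus E$ be the block triangular complex defined by $i$. It represents the sheaf $\ker(E\to\mathcal O_L(1))$. It has subcomplexes $B\subset U_0=D\oplus U$, with $E_0/U_0=A$.

Both $U|_L$ and $U'|_L$ contain $\mathcal O_L(-2)^3$. So (1) gives $\operatorname{Ext}^2(D,U)=\operatorname{Ext}^2(E/B,D)=0$. Together with the marking and the surjectivity of (5), this gives
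$$\operatorname{Ext}^2(E/B,U_0)=\operatorname{Ext}^2(D,U_0)=0,\qquad\text{hence}\qquad\operatorname{Ext}^2(E_0/B,U_0)=0 .$$
Moreover $j$ lifts to $\operatorname{Ext}^1(D,U_0)$, and from there to a cocycle $\gamma_1\in\operatorname{Hom}^1(E_0/B,U_0)$.

Let $d$ be the differential of $E_0$. Consider the map $\gamma\mapsto(d+\gamma)^2$ from $\operatorname{Hom}^1(E_0/B,U_0)$ to $\operatorname{Hom}^2(E_0/B,U_0)$. The last vanishing says that it is a submersion at 0. So there is an arc of zeros $\gamma(t)=t\gamma_1+\cdots$. The complexes $E_t$ with differential $d+\gamma(t)$ keep the subcomplex $B$ and the quotient $A$.

For small $t$, the right-hand map of $E_t$ is surjective. We check that the left-hand map is injective on all fibres for small $t\ne0$. Divide the middle term by the image of $E^{-1}\otimes\mathcal O(-1)$, which is a subbundle. The remaining column is a section $\sigma$ of a vector bundle on $\mathbb P^3\times(\text{disc})$.

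At $t=0$, the section $\sigma$ consists of the two equations of $L$, placed in the summand $D^0\otimes\mathcal O$. Along $L$, the derivative $\partial_t\sigma$ equals $j$ modulo this summand, and $j$ vanishes nowhere. So three components of $\sigma$ have independent differentials at each point of $L\times\{0\}$. Near that curve, the zero set of $\sigma$ is therefore the curve itself. By compactness, $\sigma$ has no zeros for small $t\neq0$.

Thus $E_t$ is an instanton bundle of charge $n+1$. The conditions $H^0(E_t)=H^0(E_t^\vee)=0$, the vanishing of $\operatorname{Ext}^2$ in the marking, and triviality on a line disjoint from $L$ are open, and they hold at $t=0$. So $E_t$ is marked. Theorem C follows by induction. ∎

## 6. Proof of Theorem D

Acyclic line bundles on plane curves are known to give families of non-locally-free rank 2 instanton sheaves [JMaT]. We insert them into stable bundles.

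Let $r\ge3$, $s=\lfloor r/2\rfloor$ and $\mathcal S=\mathcal O(-1)^s$. Let $\mathcal R$ be the cokernel of the map $\mathcal O(-1)\to\mathcal O^3$ given by the equations of a point $o$. It is reflexive, and $\mathcal R^*(1)\cong\mathcal R$. Put
$$\mathcal T=\mathcal O(1)^s\quad(r\text{ even}),\qquad \mathcal T=\mathcal O(1)^{s-1}\oplus\mathcal R\quad(r\text{ odd}).$$
Then $\mathcal T$ has rank $r-s\ge2$ and $c_1=s$. The sheaf $\mathcal T^*(1)$ is globally generated, and every nonzero torsion-free quotient of $\mathcal T$ has positive degree.

**Construction.** Let $Y$ be the disjoint union of a smooth plane curve $Z$ of degree $d$ and $\nu$ lines, all avoiding $o$. Let $\Theta$ be a line bundle on $Y$ without cohomology, and put $\Theta'=\omega_Y\otimes\Theta^{-1}$. Both $\Theta(1)$ and $\Theta'(1)$ are 0-regular, hence globally generated. So a general map $\phi:\mathcal T\to\Theta(2)$ is onto. Let $\mathcal K$ be its kernel.

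We have
$$\mathcal Ext^1(\mathcal K,\mathcal S)=\Theta'(1)^s\oplus\mathcal Ext^1(\mathcal T,\mathcal S).$$
The last summand is $\mathcal O_o^s$ for odd $r$ and zero for even $r$. Since $H^2(\mathcal T^*(-1))=0$, a general section $\psi$ of this sheaf comes from an extension
$$0\to\mathcal S\to E\to\mathcal K\to0 .$$
The sheaf $E$ has homological dimension at most 1, and $\mathcal Ext^1(E,\mathcal O)$ is supported on the zeros of $\psi$. So $E$ is locally free if $s\ge2$, and reflexive if $s=1$. Also $E(-2)$ is acyclic, $c_1(E)=0$, and the charge is $n=d+\nu-\chi(\mathcal T(-1))$.

**Stability.** We claim that there is a number $\nu$, depending only on $r$, such that $E$ is stable whenever the lines and the restrictions of $\phi,\psi$ to them are general.

Suppose $F\subset E$ is saturated, with $0<\operatorname{rk}F<r$ and $c_1(F)\ge0$. Put $F_1=F\cap\mathcal S$ and $F_2=F/F_1\subset\mathcal K$. Let $\overline F$ be the saturation of $F_2$ in $\mathcal T$, and let $\Sigma$ be the divisorial support of $\overline F/F_2$. Comparing degrees gives
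$$F_1\ne\mathcal S,\qquad \overline F\ne0,\qquad c_1(F_1)\ge-s,\qquad c_1(\overline F)\ge0,\qquad\deg\Sigma\le s .$$
By Grothendieck's lemma [HL, Lemma 1.7.9], the triples $(F_1,\overline F,\Sigma)$ with these properties form a bounded family. This family depends only on $r$.

For a fixed triple, a general datum $(L,\phi|_L,\psi|_L)$ has the following properties at the generic point $\zeta$ of $L$:

* $\zeta\notin\Sigma$, and $\mathcal S/F_1$ is free at $\zeta$;
* $\psi(\zeta)$ does not lie in the fibre of $F_1$;
* $\phi|_{\overline F}\ne0$.

These properties exclude $F$. Indeed, the kernel of the map of fibres $\mathcal S(\zeta)\to E(\zeta)$ is spanned by $\psi(\zeta)$. So $E/F_1$ is free at $\zeta$, and its saturated subsheaf $F_2$ is reflexive there. As $\zeta\notin\Sigma$, we get $\overline F=F_2\subset\ker\phi$ at $\zeta$, a contradiction.

The data $(L,\phi|_L,\psi|_L)$ form an irreducible variety. So the $\nu$-tuples of data that fail to exclude a given triple have codimension at least $\nu$. Taking $\nu$ larger than the dimension of the family of triples proves the claim.

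**Dimension.** With the plane fixed, the pairs $(Z,\Theta|_Z)$ depend on
$$\frac{d(d+3)}2+\frac{(d-1)(d-2)}2=d^2+1$$
parameters. They are recovered from the map $\mathcal S\to E$, because $\Theta(2)=\mathcal K^{**}/\mathcal K$. Moreover $\dim\operatorname{Hom}(\mathcal S,E)\le s\,(s+h^0(\mathcal T(1)))$, which is independent of $n$. Since $n-d$ depends only on $r$, the sheaves $E$ form a family of dimension at least $n^2-c_rn$.

By §2 there is also a component of dimension $4rn-r^2+1$. So the moduli space is reducible for $n\gg0$. ∎
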